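\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Figr}{\mathcal{F}^{\mathrm{igr}}_e}
\newcommand{\Fint}{\mathcal{F}^{\mathrm{int}}_e}
\newcommand{\step}[2]{\par\medskip\noindent\textsf{Step #1:} \emph{#2}\par\smallskip}
\DeclareMathOperator{\codim}{codim}

\title{The Bertini theorem in families for non-linear varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a non-linear projective variety. We bound the codimension of the set of hypersurfaces of degree $e$ that cut $X$ in a reducible or generically non-reduced scheme, in terms of $e$, $\dim X$ and the smallest degree of a divisor on $X$. We determine all cases of equality, and we compute the codimension exactly once $e$ exceeds an explicit threshold. The bounds extend to morphisms, by way of an optimal estimate for the hypersurfaces of $\PP^n$ that split in a finite cover.
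\end{abstract}

We work over an algebraically closed field $K$ of any characteristic. Varieties are integral, and subvarieties of $\PP^N$ are closed. An $r$-plane is a linear subspace of dimension $r$. Let $\HH_e$ be the projective space of hypersurfaces of degree $e$ in $\PP^N$.

Let $X\subset\PP^N$ be a subvariety of dimension $n\geq2$. Following \cite{Ben}, write $\Figr(X)$ (resp.\ $\Fint(X)$) for the set of $H\in\HH_e$ such that $X\cap H$ fails to be irreducible and generically reduced (resp.\ integral) of dimension $n-1$. We put
$$q(s)=\binom{s+n}{n}\ \ (s\geq0),\qquad q(s)=0\ \ (s<0),$$
$$g(s)=q(s)-q(s-1),\qquad P(k)=q(e)-q(e-k).$$
Thus $g(e)=\binom{e+n-1}{e}$, and $P(k)$ is the value at $e$ of the Hilbert function of a hypersurface of degree $k$ in $\PP^n$.

Benoist \cite[Th\'eor\`emes 1.1 and 1.4]{Ben} proved that the two sets are closed, that $\Figr(X)$ has codimension at least $n-1$ when $e=1$, and that
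\begin{equation}\label{ben}
\codim_{\HH_e}\Figr(X)\geq g(e)-n\quad\text{when }e\geq2.
\end{equation}
Linear spaces attain \eqref{ben}, which leaves the following question open.

\begin{quest}
What is the best bound when $X$ is not linear? Can the codimension be computed?
\end{quest}

The answer depends on the smallest degree $\delta(X)$ of a prime divisor of $X$, that is, of a subvariety of dimension $n-1$. Note that $\delta(X)\leq\deg X$. Our main result is proved in the second section.

\begin{thm}\label{main}
Let $X\subset\PP^N$ be a subvariety of dimension $n\geq2$ and degree $d\geq2$. Let $\delta=\delta(X)$ and $e\geq2$.
\begin{enumerate}[(i)]
\item If $\delta=1$, the codimension of $\Figr(X)$ is $g(e)-1$ when $X$ contains infinitely many $(n-1)$-planes, and $g(e)$ otherwise.
\item If $\delta\geq2$, then
$$\codim_{\HH_e}\Figr(X)\geq P(\delta)-n-1.$$
Equality holds if and only if $X$ is a hypersurface in an $(n+1)$-plane and either $\delta=d$ or $\delta>e$.
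\end{enumerate}
\end{thm}

In particular the codimension is at least $g(e)-1$ for every non-linear $X$, so only linear spaces attain \eqref{ben}. For fixed $\delta$ and large $e$, the bound in (ii) is asymptotic to $\delta$ times that of \eqref{ben}. If $X$ has no divisor of degree $\leq e$, it equals $\binom{e+n}{n}-n-1$, of order $e^n$ instead of $e^{n-1}$. It is optimal for all $e$ and $\delta$ when $n\geq3$. Surfaces are discussed in \S\ref{opt}: the only pair $(n,\delta)$ for which we leave the optimal bound undetermined, by at most $2$, is $(2,3)$.

For large $e$ there is an exact formula. By a \emph{family of divisors} we mean an irreducible locally closed subset $\Sigma$ of the Hilbert scheme of $X$ whose points are prime divisors. Let $h_\Sigma$ be the value at $e$ of the Hilbert function of its general member.

\begin{thm}\label{exact}
In the situation of Theorem \ref{main}, assume $e>n(\delta+1)^2/2$. Then
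$$\codim_{\HH_e}\Figr(X)=\min_\Sigma\,(h_\Sigma-\dim\Sigma),$$
where $\Sigma$ runs over the families of divisors of degree $\delta$. Every component of largest dimension of $\Figr(X)$ is the closure of the set of hypersurfaces containing a general member of such a family.
\end{thm}

Poonen and Slavov \cite{PS} extended the case $e=1$ of Benoist's theorem to morphisms and to monodromy groups. In the third section we treat all degrees. Put
$$\theta(s)=q(s)-q(\lfloor s/2\rfloor)-q(\lfloor (s-1)/2\rfloor).$$

\begin{thm}\label{cover}
Let $X\subset\PP^N$ be a subvariety of dimension $n\geq2$ and degree $d\geq1$. Let $\rho:V\to U$ be a finite \'etale cover of a smooth dense open subset of $X$, with $V$ irreducible. For $e\geq1$, let $\mathcal S_e(\rho)$ be the set of $H\notin\Figr(X)$ that meet $U$ and for which $\rho^{-1}(H)$ is reducible. Then
$$\codim_{\HH_e}\mathcal S_e(\rho)\geq\sum_{i=0}^{\min(d-1,e)}\theta(e-i).$$
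For $X=\PP^n$ this bound is optimal for all $n$ and $e$, in every characteristic.
\end{thm}

\begin{thm}\label{morph}
Let $\varphi:Y\to\PP^N$ be a morphism from a variety, whose non-empty fibres all have the same dimension. Assume that $X=\overline{\varphi(Y)}$ has dimension $n\geq2$, and let $e\geq2$. The set of $H\in\HH_e$ such that $\varphi^{-1}(H)$ is not irreducible has codimension at least $g(e)-n$ if $X$ is linear, and at least
$$\max\big(g(e)-1,\ P(\delta(X))-n-1\big)$$
otherwise.
\end{thm}

The fourth section draws the consequences for $\Fint(X)$ and for families of varieties.

\medskip
The proof in \cite{Ben} degenerates $X$ to a union of linear spaces, an idea attributed there to Zak, and so loses track of $\delta(X)$. The proof in \cite{PS} counts points over finite fields. The case $e=1$ has also been extended to linear sections of higher codimension \cite{KS} and to other cohomology groups \cite{RS}. Ji \cite{Ji} and Koll\'ar \cite[Corollary 24]{Kol} obtain bounds of codimension $2$ from the fact that reducible sections are singular.

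Here we keep $X$ fixed and prescribe the singularities. In a complete family of sections $A+A'$, it costs $q(a-1)+q(a'-1)$ conditions to give $A$ and $A'$ multiplicities $a$ and $a'$ at a point. This imposes $q(a+a'-1)$ conditions on the hypersurface, and the difference bounds the codimension of the family. We borrow from \cite{Ben} the use of the Ramanujam--Samuel theorem. Lemma \ref{interp} is a version of Castelnuovo's classical argument.

\section{Families of reducible divisors}

This section contains the estimates on which all the proofs rest. We fix $e\geq1$ and a subvariety $X\subset\PP^N$ of dimension $n\geq2$ and degree $d$. For a subvariety $Z$, let $h_Z$ be the dimension of the space of restrictions to $Z$ of forms of degree $e$. For $Z=X$ we call this space $R$ and put $h=h_X$.

We have $g(0)=1$ and $g(1)=n$. The differences $g(s)-g(s-1)$ are non-decreasing, and are at least $n-1$ for $s\geq1$. The function $q$ is convex. Finally $P(k)=g(e)+\dots+g(e-k+1)$ is strictly increasing for $0\leq k\leq e+1$ and constant afterwards.

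\subsection{Interpolation}

\begin{lem}\label{interp}
Let $Z\subset\PP^N$ be a subvariety of dimension $r\geq1$ and degree $k$, and let $\nu\geq1$. If $\nu\geq2$, assume that the span of $Z$ has dimension at least $r+\nu$. Put $\tau_1=0$ and $\tau_j=\max(1,j-\nu)$ for $j\geq2$. Then every dense open subset of $Z$ contains distinct smooth points $x_1,\dots,x_k$ such that the forms of degree $e$ surject onto
$$\bigoplus_{j\,:\,\tau_j\leq e}\OO_{Z,x_j}/\mathfrak m_{x_j}^{e-\tau_j+1}.$$
\end{lem}

\begin{proof}
A general linear space $\{\ell_1=\dots=\ell_r=0\}$ meets $Z$ transversally in $k$ points of the open set. A general hyperplane section of a variety spans a hyperplane of its span, so we may number these points so that the first $\min(k,\nu+1)$ are linearly independent.

There is a form $\phi_j$ of degree $\tau_j$ vanishing at $x_1,\dots,x_{j-1}$ but not at $x_j$. This is clear for $j\leq\nu+1$. For larger $j$, some hyperplane contains $\nu$ of the points $x_1,\dots,x_{\nu+1}$ and avoids $x_j$; use one more hyperplane for each of the $j-1-\nu$ remaining points.

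Choose a linear form $\ell_0$ vanishing at no $x_j$. The $\ell_i/\ell_0$ are local coordinates at each $x_j$. Consider the forms
$$\phi_j\,\ell_0^{\,e-\tau_j-|\beta|}\,\ell_1^{\beta_1}\cdots\ell_r^{\beta_r},\qquad |\beta|\leq e-\tau_j.$$
Such a form vanishes to order at least $|\beta|$ at every $x_i$. Its term of order $|\beta|$ is zero at $x_i$ for $i<j$, and is a non-zero multiple of the monomial of exponent $\beta$ at $x_j$. Ordered by $|\beta|$ and then by $j$, these forms give a triangular basis of the target.
\end{proof}

\begin{cor}\label{hilb}
Let $A\subset\PP^N$ be a subvariety of dimension $n-1$ and degree at least $j$. Then $h_A\geq P(j)$. If $A$ lies in no $n$-plane and $2\leq j\leq e+1$, then
$$h_A\geq P(j)+j-2.$$
This last inequality is strict if $A$ lies in no $(n+1)$-plane and $j\geq4$.
\end{cor}

\begin{proof}
The lemma gives $h_A\geq\sum_{i\leq j}g(e-\tau_i)$. For $\nu=1$ the sum is $P(j)$. For $\nu=2$ it is $P(j)+g(e-1)-g(e-j+1)\geq P(j)+j-2$. For $\nu=3$ and $j\geq4$ it increases further by $g(e-1)-g(e-j+2)>0$.
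\end{proof}

Call a list $(s_1,\dots,s_t)$ of non-negative integers \emph{admissible} if every dense open subset of $X$ contains distinct smooth points $x_i$ such that $R\to\bigoplus_i\OO_{X,x_i}/\mathfrak m_{x_i}^{s_i+1}$ is onto. By Lemma \ref{interp}, an initial segment of
$$(e,e-1,e-2,\dots,0)$$
of length at most $d$ is admissible. If $X$ lies in no $(n+1)$-plane, the same holds for $(e,e-1,e-1,e-2,\dots,0)$.

\subsection{The mobility of a component}\label{setup}

Let $\rho:V\to X$ be an \'etale morphism from a smooth variety. Let $B\subset\PP(R)$ be an irreducible closed subset, of dimension $b$ and codimension $c=h-1-b$. Assume that for general $f\in B$ the divisor of $\rho^*f$ is a sum of at least two prime divisors, not necessarily distinct.

Over a finite extension of $K(B)$, the reduced components of the generic divisor become geometrically integral \cite[4.6.8]{EGA}. Let $W$ be the normalization of $B$ in this extension. It is projective, and the pull-back $\xi$ of the hyperplane class of $\PP(R)$ is ample on it. Each $w\in W$ gives a non-zero $f_w\in R$ up to scalars. Their divisors form a Cartier divisor $\cD\subset W\times V$ containing no fibre $\{w\}\times V$. Write $\cD=\sum\cA_i$ as a sum of prime divisors, with repetitions. Each $\cA_i$ dominates $W$ and has integral general fibre, so there are at least two terms.

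The Ramanujam--Samuel theorem \cite[21.14.3]{EGA} says that on $W\times V$, with $W$ normal and $V$ smooth, a Weil divisor whose support contains no fibre $\{w\}\times V$ is Cartier. So every effective divisor $\cA\leq\cD$ is Cartier. Its fibres $A_w\subset V$ are effective Cartier divisors, and it is flat over $W$.

For $p\in V$, the line bundle $\cL_p=\OO(\cA)|_{W\times\{p\}}$ has a canonical section, which vanishes at $w$ exactly when $p\in A_w$. Since $V$ is connected, the numerical class $\alpha$ of $\cL_p$ does not depend on $p$. This class is nef, because for each $w$ one can choose $p\notin A_w$. We define the \emph{mobility} of $\cA$ to be the largest $j\leq b$ such that $\alpha^j\xi^{b-j}>0$. As all these classes are nef, the mobility cannot decrease when $\cA$ is enlarged.

From now on, $\cA$ is one of the $\cA_i$ of smallest mobility, and $\cA'=\cD-\cA$. Let $\alpha,\alpha'$ be their classes and $m,m'$ their mobilities. Then
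$$\alpha+\alpha'=\xi,\qquad m\leq m'.$$
We write $A\subset X$ for the closure of $\rho(A_w)$ with $w$ general. It is a prime divisor, on which $f_w$ vanishes.

\begin{lem}\label{mob}
\begin{enumerate}[(i)]
\item We have $m+m'\geq b$.
\item Let $p_1,\dots,p_t\in V$ be distinct, and let $a_i,a_i'\geq0$ be integers. Put $u=\sum q(a_i-1)$ and $u'=\sum q(a_i'-1)$. Assume $u\leq m$, $u'\leq m'$ and $u+u'\leq b$. Then the set of $w$ such that $\operatorname{mult}_{p_i}A_w\geq a_i$ and $\operatorname{mult}_{p_i}A'_w\geq a'_i$ for all $i$ is non-empty, of dimension at least $b-u-u'$.
\item We have $c\geq h_A-m$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\sigma_i=\alpha^i\alpha'^{\,b-i}\geq0$. Expanding the powers of $\xi=\alpha+\alpha'$ shows that $m$ is the largest index with $\sigma_i>0$, and that $b-m'$ is the smallest. This gives (i).

The Khovanskii--Teissier inequalities \cite[\S1.6]{Laz}, valid in any characteristic, say that the sequence $(\sigma_i)$ attached to two ample classes is log-concave. Passing to the limit, $\sigma_j^{\,l-i}\geq\sigma_i^{\,l-j}\sigma_l^{\,j-i}$ for nef classes and $i<j<l$. Hence $\sigma_i>0$ for all $i\in[b-m',m]$. Under the hypotheses of (ii), this interval meets $[u,b-u']$, and therefore
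$$\alpha^u\alpha'^{\,u'}\xi^{b-u-u'}>0.$$
Restrict $\OO(\cA)$ to $W\times\operatorname{Spec}(\OO_{V,p_i}/\mathfrak m^{a_i})$ and push it forward to $W$. The result is a vector bundle of rank $q(a_i-1)$, filtered by copies of $\cL_{p_i}$. Its canonical section vanishes exactly where $\operatorname{mult}_{p_i}A_w\geq a_i$. The set in (ii) is thus the zero locus of a section of a bundle of rank $u+u'$, whose top Chern class is numerically $\alpha^u\alpha'^{\,u'}$. This class is non-zero, which proves (ii).

For (iii), fix a general $w$. We construct subvarieties $W=W_0\supset W_1\supset\cdots$ through $w$, with $\dim W_j=b-j$. If some $p\in A_w$ does not lie on every $A_{w'}$ with $w'\in W_j$, let $W_{j+1}$ be a component through $w$ of the divisor $\{w'\in W_j: p\in A_{w'}\}$. Otherwise stop. Since $\alpha$ is nef, induction gives $\alpha^j\xi^{b-j}\geq\xi^{b-j}\cdot W_j>0$. So the process stops at some $j\leq m$. Then $f_{w'}$ vanishes on $A$ for all $w'\in W_j$. As $W\to B$ is finite, $b-m\leq h-h_A-1$.
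\end{proof}

\subsection{Imposing multiplicities}

Fix an admissible list $(s_1,\dots,s_t)$ and put $\lambda=\sum q(s_i)\leq h$. For $a=(a_1,\dots,a_t)$ with $1\leq a_i\leq s_i+1$, put
$$u(a)=\sum q(a_i-1),\qquad u'(a)=\sum q(s_i-a_i),\qquad \varepsilon(a)=\lambda-u(a)-u'(a).$$

\begin{prop}\label{key}
We have $c\geq\varepsilon(a)$ if $u(a)+u'(a)>b$, or if $u(a)\leq m$ and $u'(a)\leq m'$.
\end{prop}

\begin{proof}
If $u(a)+u'(a)>b$, then $c=h-1-b\geq\varepsilon(a)$. Otherwise choose the points $x_i$ in $\rho(V)$, lift them to $p_i\in V$, and apply Lemma \ref{mob}(ii) with $a_i'=s_i+1-a_i$. For $w$ in the resulting set, $f_w$ vanishes to order at least $s_i+1$ at $x_i$, because $\rho$ is \'etale. So $f_w$ lies in a fixed subspace of $R$ of dimension $h-\lambda$. Hence $b-u(a)-u'(a)\leq h-\lambda-1$.
\end{proof}

The next statement removes the hypothesis on $m'$.

\begin{prop}\label{one}
Let $\omega\in\{0,1\}$ satisfy $\omega\leq h-\lambda$, and assume $u(a)\leq m$.
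\begin{enumerate}[(i)]
\item If $L\geq1$ and $m-u(a)\leq L$, then $c\geq\varepsilon(a)+\omega-L$.
\item Assume $2a_i\leq s_i+1$ for all $i$. Let $j\geq1$ be such that $a_i\leq j$ whenever $2a_i\leq s_i$. Then $c\geq\varepsilon(a)+\omega-g(j)+1$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $u'(a)\leq m'$, use Proposition \ref{key}. Otherwise
$$b\leq m+m'\leq u(a)+L+u'(a)-1,$$
and we conclude since $c\geq\lambda+\omega-1-b$.

(ii) Among the vectors $\tilde a$ with $a_i\leq\tilde a_i\leq s_i+1-a_i$ and $u(\tilde a)\leq m$, choose one that is maximal for the product order. If $\tilde a_i=s_i+1-a_i$ for all $i$, then $u'(\tilde a)=u(a)\leq m\leq m'$. So $c\geq\varepsilon(\tilde a)=\varepsilon(a)$, which suffices because $g(j)\geq2$.

Otherwise choose $i$ with $\tilde a_i\leq s_i-a_i$. Then $2a_i\leq s_i$, so $a_i\leq j$. Raising $\tilde a_i$ by one increases $u$ by $g(\tilde a_i)$, so maximality gives $m-u(\tilde a)\leq g(\tilde a_i)-1$. By (i), $c\geq\varepsilon(\tilde a)-g(\tilde a_i)+\omega+1$. Now
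$$\varepsilon(\tilde a)-g(\tilde a_i)=\lambda-\big(q(\tilde a_i)+q(s_i-\tilde a_i)\big)-\sum_{l\neq i}\big(q(\tilde a_l-1)+q(s_l-\tilde a_l)\big).$$
Each bracket is a convex function of its variable. It takes equal values at the two ends of $[a_i,s_i-a_i]$, respectively of $[a_l,s_l+1-a_l]$. It is therefore at most its value at $a$, and $\varepsilon(\tilde a)-g(\tilde a_i)\geq\varepsilon(a)-g(a_i)\geq\varepsilon(a)-g(j)$.
\end{proof}

\section{Lower bound for the codimension of $\Figr(X)$}

We now prove Theorems \ref{main} and \ref{exact}, so $d\geq2$ and $e\geq2$. The set $\Figr(X)$ is a cone over a non-empty closed subset of $\PP(R)$ of the same codimension. Since only $R$ matters, we may assume that $X$ spans $\PP^N$. Then $N\geq n+1$.

\subsection{Optimality of the bounds}\label{opt}

\begin{lem}\label{upper}
\begin{enumerate}[(i)]
\item Let $\Sigma$ be a family of divisors of degree $\delta$ with $h_\Sigma<h$; this inequality holds if $e\geq\delta$. The hypersurfaces containing a general member of $\Sigma$ form a subset of $\Figr(X)$ of codimension $h_\Sigma-\dim\Sigma$.
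\item If $N=n+1$, then $\codim\Figr(X)\leq P(d)-n-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A variety of degree $\delta$ is an intersection of cones of degree $\delta$, whence the first remark. The hypersurfaces in question lie in $\Figr(X)$ because $\delta<ed$. Their incidence variety with a dense open subset of $\Sigma$ is irreducible, of dimension $\dim\Sigma+\dim\HH_e-h_\Sigma$. Its projection to $\HH_e$ has finite fibres over the hypersurfaces not containing $X$.

(ii) Let $R_j$ be the space of restrictions to $X$ of forms of degree $j$. Multiplication $\PP(R_1)\times\PP(R_{e-1})\to\PP(R)$ is finite. Its image has codimension $\dim R_e-\dim R_{e-1}-(n+1)=P(d)-n-1$.
\end{proof}

Lemma \ref{upper} gives the upper bounds in Theorem \ref{main}(i). It also shows that the hypersurfaces listed in Theorem \ref{main}(ii) give equality, since $P(d)=P(\delta)$ for them.

Such hypersurfaces exist. If $n\geq3$, the Picard group of a smooth hypersurface is generated by $\OO(1)$ \cite[XII]{SGA2}, so $\delta=d$. The same holds for a very general surface of degree at least $4$ in $\PP^3$ when $K$ is uncountable \cite[XIX]{SGA7}.

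For $n=2$ and $\delta=2$, Theorem \ref{main}(ii) excludes equality, because quadric surfaces contain lines. The resulting bound $2e-1$ is optimal, as the conics of the Veronese surface show. For $n=2$ and $\delta=3$ the bound is $3e-3$, while the third Veronese embedding of $\PP^2$ gives codimension at most $3e-1$.

\subsection{Estimate for one irreducible component}

Let $B\subset\PP(R)$ correspond to an irreducible component of $\Figr(X)$, of codimension $c$. If all its members vanish on a prime divisor $A\subset\operatorname{Sing}X$, we take this $A$ and set $m=0$. Otherwise the smooth locus $V$ of $X$ meets every component of the section cut by a general member of $B$, and \S\ref{setup} provides $A$ and $m$. In both cases
$$c\geq h_A-m.$$
We put $k=\deg A\geq\delta$.

\begin{lem}\label{geom}
\begin{enumerate}[(i)]
\item The span of $A$ has dimension at least $\min(m-1,N)$.
\item If $k<d$, then $m\leq k$.
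\item If $A$ lies in an $n$-plane, then $m\leq n+1$. If moreover $m=n+1$, then $N=n+1$ and $k\geq d$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $m\geq1$. By Lemma \ref{mob}(ii), any set of at most $m$ points of $V$ lies on some $A_w$. Join $w$ to a general point of $W$ by a curve. Since $\cA$ is flat over $W$, the divisor $A_w$ is contained in a flat limit $Z\subset X$ of general members $A$. This limit has pure dimension $n-1$ and degree $k$, and its span has dimension at most that of the span of $A$.

Taking $\min(m,N+1)$ linearly independent points gives (i), hence also the first claim of (iii). For (ii), take a linear space meeting $X$ in exactly $d$ points, all in $V$. If $m>k$, some $Z$ contains $k+1$ of them, contradicting B\'ezout's theorem \cite[Example 8.4.2]{Ful}.

Finally suppose that $A$ lies in an $n$-plane and $m=n+1$. A general hyperplane section $X\cap H$ is integral and spans $H$. Choose $n+1$ linearly independent points of $V\cap H$, and a limit $Z$ through them. The $n$-plane containing $Z$ is spanned by these points, so it lies in $H$. Hence the support of $Z$ is $X\cap H$. This gives $N-1=n$ and $d\leq k$.
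\end{proof}

The inequality $c\geq h_A-m$ will suffice when $m$ is small. The next lemma handles large $m$.

\begin{lem}\label{large}
Let $(s_1,\dots,s_t)$ be admissible, with $t\geq2$, $s_1=e$, $s_2=e-1$ and all $s_i\geq1$. Let $\omega\in\{0,1\}$ satisfy $\omega\leq h-\sum q(s_i)$. Assume that $m\geq t+n$, or that $e=2$ and $m\geq t$. Then
$$c\geq\sum g(s_i)+\omega+g(e-1)-t-2n+1.$$
\end{lem}

\begin{proof}
Put $G=\sum g(s_i)$. We use three vectors:
$$\begin{array}{l|l|l}
a&u(a)&\varepsilon(a)\\ \hline
a^{(0)}=(1,1,1,\dots,1)&t&G-t\\
a^{(1)}=(2,1,1,\dots,1)&t+n&G+g(e-1)-t-n\\
a^{(2)}=(2,2,1,\dots,1)&t+2n&G+g(e-1)+g(e-2)-t-2n.
\end{array}$$
If $e=2$, apply Proposition \ref{one}(ii) to $a^{(0)}$ with $j=1$, and use $g(e-1)=n$. If $e=3$, apply it to $a^{(1)}$ with $j=1$. If $e\geq4$ and $m<t+2n$, apply Proposition \ref{one}(i) to $a^{(1)}$ with $L=n-1$. If $e\geq4$ and $m\geq t+2n$, apply Proposition \ref{one}(ii) to $a^{(2)}$ with $j=2$, and use $g(e-2)\geq g(2)$.
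\end{proof}

For the rest of this section we put
$$\kappa=\min(k,d,e+1),\qquad t=\min(\kappa,e),\qquad \omega=\kappa-t.$$

\begin{prop}\label{strat}
We have $c\geq P(\kappa)-n-1=P(\min(k,d))-n-1$.
\end{prop}

\begin{proof}
If $A$ lies in an $n$-plane, then $c\geq P(k)-m$ and $m\leq n+1$. Assume that it does not. Then $k\geq3$, so $\kappa\geq t\geq2$, and Corollary \ref{hilb} gives
\begin{equation}\label{small}
c\geq h_A-m\geq P(\kappa)+\kappa-2-m.
\end{equation}
This suffices when $m\leq t+n-1$.

When $m\geq t+n$, apply Lemma \ref{large} to $(e,e-1,\dots,e-t+1)$. The value $\omega=1$ is allowed when $\kappa=e+1$, since the list then remains admissible after appending $0$. We obtain
\begin{equation}\label{big}
c\geq P(\kappa)+g(e-1)-t-2n+1.
\end{equation}
We conclude because $g(e-1)\geq n+e-2\geq n+t-2$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
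By \S\ref{opt}, only the lower bounds and the necessity of the condition for equality remain.

\step{1}{The case $\delta=1$.}
If $k=1$, then $m\leq1$ by Lemma \ref{geom}(ii), so $c\geq g(e)-1$. If moreover $X$ contains only finitely many $(n-1)$-planes, all members of $B$ vanish on the same one, and $c\geq g(e)$.

If $k\geq2$, Proposition \ref{strat} gives $c\geq g(e)+g(e-1)-n-1$. This is at least $g(e)$ for $e\geq3$, and equals $g(e)-1$ for $e=2$. It remains to show that $c\geq g(2)$ when $e=2$, $k\geq2$ and $X$ contains finitely many $(n-1)$-planes. A quadric containing one such plane is covered by the residual ones, so $d\geq3$. If $k\geq3$, then $c\geq P(3)-n-1=g(2)$. If $k=2$, then $m\leq2$ and $c\geq P(2)-2\geq g(2)$.

\step{2}{The inequality for $\delta\geq2$, and the degree of an extremal variety.}
The inequality follows from Proposition \ref{strat}, since $\min(k,d)\geq\delta$. Assume now that $c=P(\delta)-n-1$. Then $\kappa=\min(\delta,e+1)$. We must show that $\kappa=\min(d,e+1)$, which means $\delta=d$ or $\delta>e$, and that $N=n+1$.

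If $A$ lies in an $n$-plane, $c\geq P(k)-m$ forces $m=n+1$, and Lemma \ref{geom}(iii) gives both assertions. So assume that $A$ lies in no $n$-plane. If $\kappa<\min(d,e+1)$, then $\kappa=k<d$. Hence $m\leq\kappa$, and \eqref{small} gives $c\geq P(\kappa)-2$, a contradiction. Thus $\kappa=\min(d,e+1)$.

\step{3}{An extremal variety is a hypersurface.}
Suppose that $N\geq n+2$, so that $d\geq3$. A variety of degree $3$ that is not a hypersurface in its span is a rational normal scroll \cite{EH}, and contains $(n-1)$-planes. Hence $d\geq4$.

If $m\leq t+n-1$, then \eqref{small} forces $m=\kappa+n-1$ and $t=\kappa$. So $\kappa=d\geq4$ and $m\geq n+3$. By Lemma \ref{geom}(i), $A$ lies in no $(n+1)$-plane. Then \eqref{small} is strict by Corollary \ref{hilb}, a contradiction.

If $m\geq t+n$ and $e\geq3$, then $t\geq3$. Apply Lemma \ref{large} to the first $t$ terms of $(e,e-1,e-1,e-2,\dots)$. The same $\omega$ is allowed, since $d\geq t+\omega$. This improves \eqref{big} by $g(e-1)-g(e-t+1)>0$, again a contradiction.

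If $m\geq t+n$ and $e=2$, then $m\geq3$ and $(2,1,1,0)$ is admissible. Lemma \ref{large} applied to $(2,1,1)$ with $\omega=1$ gives $c\geq g(2)+n-1$. This contradicts $c=P(3)-n-1=g(2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Chardin \cite{Cha} proved that a subvariety $D$ of dimension $r$ satisfies $h_D\leq\deg(D)\binom{e+r}{r}$. By Lemma \ref{upper}(i), the codimension of $\Figr(X)$ is therefore at most $\delta g(e)$. We show that a component with $k>\delta$ has $c>\delta g(e)$.

First we have
\begin{equation}\label{next}
c\geq P(\delta+1)-(\delta+2n-1).
\end{equation}
If $d>\delta$, this follows from Proposition \ref{strat}. If $d=\delta$, then $\kappa=t=\delta$. In that case it follows from $c\geq P(k)-m$ when $m<\delta+n$. Otherwise it follows from Lemma \ref{large} applied to $(e,\dots,e-\delta+1)$, since $g(e-1)\geq g(e-\delta)$.

Put $\gamma=g(e)-g(e-1)\geq n-1$. Then $g(e)=\gamma(e+n-1)/(n-1)$ and $g(e)-g(e-i)\leq i\gamma$. Hence
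$$P(\delta+1)-\delta g(e)\geq\frac{\gamma}{n-1}\Big(e+n-1-(n-1)\frac{\delta(\delta+1)}2\Big).$$
By the hypothesis on $e$, the bracket exceeds $n-1+(\delta+1)(n+\delta)/2\geq\delta+2n-1$. Together with \eqref{next}, this gives $c>\delta g(e)$.

So the general member of a component of largest dimension contains a prime divisor of degree $\delta$. These divisors form a bounded set, which we partition into finitely many families with constant $h_D$. The component lies in the closure of the set attached to one of them by Lemma \ref{upper}(i), and equals it by maximality.
\end{proof}

\section{Covers and morphisms}

Here we deduce Theorems \ref{cover} and \ref{morph} from Proposition \ref{key}. The sets considered are constructible by \cite[9.7.7]{EGA}.

\begin{proof}[Proof of Theorem \ref{cover}]
\step{1}{The inequality.}
Let $B\subset\PP(R)$ be a component of the closure of the image of $\mathcal S_e(\rho)$, and apply \S\ref{setup} to $\rho$. For general $w$, the section cut by $f_w$ is irreducible, generically reduced and meets $U$. Its support is $A$, and $f_w$ is a uniformizer at the generic point of $A$. If $f'\in R$ vanishes on $A$, then $f'/f_w$ has no pole on the normalization of $X$, so it is constant. Thus $h_A=h-1$, and Lemma \ref{mob}(iii) gives $m=b$. Hence $m=m'=b$.

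One of the two hypotheses of Proposition \ref{key} therefore holds for every $a$. Take the first $\min(d,e+1)$ terms of $(e,e-1,\dots,0)$, and $a_i=\lfloor s_i/2\rfloor+1$. Then $\varepsilon(a)=\sum\theta(s_i)$, as required.

\step{2}{Optimality for $X=\PP^n$.}
Let $\sigma$ be the involution $y\mapsto1-y$ of $K[y,x_2,\dots,x_n]$. Its ring of invariants is $K[x_1,\dots,x_n]$, with $x_1=y-y^2$. In every characteristic this defines an \'etale double cover $\rho:\{1-2y\neq0\}\to\{1-4x_1\neq0\}$.

Give $y$ weight $1$ and $x_2,\dots,x_n$ weight $2$. The polynomials of weighted degree at most $e$ form a space of dimension $q(\lfloor e/2\rfloor)+q(\lfloor(e-1)/2\rfloor)$. A general such $F$ is irreducible, by Bertini's theorem if $e\geq2$ and trivially if $e=1$. It is not proportional to $\sigma F$. So $F\cdot\sigma F$ is an irreducible polynomial of degree $e$ in $x_1,\dots,x_n$, and it defines an element of $\mathcal S_e(\rho)$. This element determines $F$ up to $\sigma$ and scalars. Hence $\codim\mathcal S_e(\rho)\leq\theta(e)$.
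\end{proof}

\begin{proof}[Proof of Theorem \ref{morph}]
Let $d=\deg X$ and $\delta=\delta(X)$. By convexity of $q$, we have $\theta(s)\geq g(s)-1\geq0$ for $s\geq0$, and
$$\theta(s)\geq q(s)-q(1)-q(s-2)\geq g(s)\quad\text{for }s\geq3.$$
So the sum in Theorem \ref{cover} is at least $g(e)-1$, and at least $P(d)-3\geq P(\delta)-n-1$.

Consider the separable algebraic closure of $K(X)$ in $K(Y)$. By \cite[4.5.9, 9.7.7]{EGA} and generic flatness, the restriction of $\varphi$ to a dense open subset $Y_0\subset Y$ factors as
$$Y_0\xrightarrow{\ \psi\ }V\xrightarrow{\ \rho\ }U\subset X.$$
Here $\rho$ is as in Theorem \ref{cover}, and $\psi$ is flat and surjective with geometrically irreducible fibres.

By the hypothesis on the fibres of $\varphi$, every prime divisor of $Y$ has an image of dimension at least $n-1$. Discard the hypersurfaces that contain the image of a prime divisor lying in $Y\setminus Y_0$, or a prime divisor lying in $X\setminus U$. They form finitely many linear spaces, of codimension at least $P(\delta)$ by Corollary \ref{hilb}. Discard also $\Figr(X)$ and $\mathcal S_e(\rho)$. By \eqref{ben} and Theorems \ref{main} and \ref{cover}, all these sets have at least the stated codimension.

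For any remaining $H$, the scheme $\rho^{-1}(H)$ is irreducible. So is its inverse image in $Y_0$, because $\psi$ is open with irreducible fibres. Every component of $\varphi^{-1}(H)$ has codimension $1$ in $Y$, hence meets $Y_0$. Thus $\varphi^{-1}(H)$ is irreducible.
\end{proof}

\section{Integral sections and families}

We end by carrying Theorem \ref{main} over to the two other problems of \cite{Ben}.

The variety $X$ has finitely many points of depth $1$ and codimension at least $2$. Let $Z_1,\dots,Z_r$ be their closures. By the proof of \cite[Th\'eor\`eme 1.5]{Ben}, $\Fint(X)$ is the union of $\Figr(X)$ and the linear spaces $\{H: Z_i\subset H\}$. Therefore
$$\codim\Fint(X)=\min\big(\codim\Figr(X),h_{Z_1},\dots,h_{Z_r}\big).$$
If $X$ satisfies Serre's condition $S_2$, there are no $Z_i$, and Theorems \ref{main} and \ref{exact} hold as stated for $\Fint(X)$.

\begin{cor}
Let $T$ be a $K$-scheme of finite type. Let $\mathfrak X\subset\PP^N\times T$ be a flat family of non-linear subvarieties of dimension $n\geq2$, with $\delta(\mathfrak X_v)\geq\delta$ for all $v\in T(K)$. Assume that $e\geq2$ and
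$$\dim T<\max\big(g(e)-1,\ P(\delta)-n-1\big).$$
Then a general $H\in\HH_e$ cuts every $\mathfrak X_v$ in an irreducible and generically reduced scheme of dimension $n-1$. This scheme is integral whenever $\mathfrak X_v$ satisfies $S_2$.
\end{cor}

\begin{proof}
The pairs $(v,H)$ with $H\in\Figr(\mathfrak X_v)$ form a constructible subset of $T\times\HH_e$. By Theorem \ref{main}, its fibres over $T$ have codimension greater than $\dim T$. Its dimension is thus less than $\dim\HH_e$, and it does not dominate $\HH_e$. The last assertion follows from the description of $\Fint$ above.
\end{proof}

\end{document}
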